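\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\renewcommand{\L}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\pl}{\mathfrak{pl}}
\newcommand{\Pl}{\mathfrak{Pl}}
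\newcommand{\itt}{{\tilde\imath}}
\newcommand{\jt}{{\tilde\jmath}}
\newcommand{\at}{{\tilde a}}
\newcommand{\ct}{{\tilde c}}
\newcommand{\aund}{{\underline a}}
\newcommand{\bund}{{\underline b}}
\newcommand{\der}[2]{\frac{\partial #1}{\partial #2}}
\newcommand{\dder}[3]{\frac{\partial^2 #1}{\partial #2\,\partial #3}}

\title[Quadratic super Pl\"ucker relations]{On quadratic super Pl\"ucker relations and the Koszul property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give quadratic equations for the Shemyakova--Voronov super Pl\"ucker embedding of $G_{r|s}(V)$, for all $r|s$ and all $\dim V=n|m$. They cut out the image with no non-degeneracy assumption, they generate the whole ideal of relations, and the resulting bigraded coordinate ring is Koszul. The super Grassmannian embeds already into $P(\L^{r|s}(V))$, and a multivector is simple if and only if its reciprocal is a multivector, which is the converse of a theorem of Khudaverdian. We also obtain a finite quadratic presentation of the ring of $\SL(r|s)$-invariants generated by the super minors.
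\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Classical Pl\"ucker theory makes several statements of increasing strength. The Grassmannian embeds into $P(\L^r(V))$. Explicit quadrics cut out its image. These quadrics generate the ideal of the image. Finally, the homogeneous coordinate ring is Koszul~\cite{Kempf}.

Super Grassmannians are in general not projective~\cite{Manin}. Nevertheless, Shemyakova and Voronov~\cite{SV} found an analog of the first statement. To the $r|s$-plane spanned by the rows of a matrix $U$ they attach two rational functions of an array $P$ of covectors,
\[
 F_+(P)=\Ber(UP),\qquad F_-(P)=\Ber(UP)^{-1},
\]
and they prove that this gives an embedding
\[
 \Pl\colon G_{r|s}(V)\to P_{1,-1}\bigl(\L^{r|s}(V)\oplus\L^{s|r}(\Pi V)\bigr)
\]
into a projective space with weights $+1,-1$.

Much less has been known about the equations. For $s=0$, the image is described in~\cite{SV} by quadrics and a non-degeneracy condition, which is shown there to be superfluous for $r=2$ and expected to be so in general. (The case of $2$-planes in $4|1$-space goes back to~\cite{CFL}.) For general $r|s$, the relations of~\cite{SV} are rational, and they concern finitely many ``essential'' coordinates defined on an open subset. Shemyakova~\cite{Sh} posed the problem of finding polynomial relations and solved it for $r|1$-planes in $n|1$-space. Razzaq, Fioresi and Lled\'o~\cite{RFL} proved that the essential coordinates generate a ring of $\SL(r|s)$-invariants. They showed that the rational relations are complete for $r|s=1|1$ and conjectured this in general.

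In the present paper we establish the remaining statements of the classical theory in all dimensions. The relations are
\begin{equation}\label{eq.main}
 DF_\e(P)\;P'\;DF_{\e'}(P')=F_{\e'}(P')\,DF_\e(P),\qquad \e,\e'=\pm\,.
\end{equation}
Here $P$ and $P'$ are independent arguments, and $DF_\e$ is the matrix of first derivatives of $F_\e$, with signs specified in~\eqref{eq.grad}.

We first determine the image (Theorem~\ref{thm.image}). The relation with $\e=\e'=+$ characterizes simple multivectors, without any non-degeneracy condition, and $F_+$ alone determines the plane. In the weighted projective space the image is given by the single equation $F_+F_-=1$.

Our main results concern the bigraded ring $R$ generated by all Taylor coefficients of $F_+$ and $F_-$ at a point. Its ideal of relations is generated by~\eqref{eq.main} (Theorem~\ref{thm.ideal}), and it is Koszul (Theorem~\ref{thm.koszul}). The subring generated by $F_+$ alone belongs to the straightening theory of Grosshans--Rota--Stein~\cite{GRS}. The difficulty is the interaction of the two weights, and it is present even for a purely even $V$, where $R$ is generated by the minors and the permanents of a generic matrix.

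Finally, finitely many of the relations~\eqref{eq.main} give a presentation of the ring of invariants of~\cite{RFL} (Theorem~\ref{thm.finite}). In the essential coordinates they become cubic, and this degree is optimal. This settles the problem of~\cite{Sh} and the conjecture of~\cite{RFL} for all $r|s$.

The proofs identify the component of $R$ of bidegree $(d,e)$ with the coinvariants of an auxiliary Lie superalgebra $\mathfrak{gl}(e|d)$. Several ideas are borrowed. Reading Pl\"ucker relations as the action of a dual Lie algebra comes from Howe duality~\cite{Howe} and from the bilinear identities for the KP and super KP hierarchies~\cite{KL}. Models of $\L^{r|s}(V)$ close to the one we use appear in~\cite{Bel,ES}. For the Koszul property we split Chevalley--Eilenberg chains into connected graphs, in the spirit of~\cite{LQ,Kon}, and deduce it from a vanishing line for the generators of a free model, as in~\cite{GKR}. The super version of Kostant's formula that enters is due to Cheng--Zhang and Cheng--Kwon--Lam~\cite{CZ,CKL}. (A Koszul property for different algebras, of cohomological origin, was recently obtained in~\cite{SVW}.)

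Section~\ref{sec.back} fixes the notation. Sections~\ref{sec.image}, \ref{sec.ideal} and~\ref{sec.koszul} treat the image, the ideal and the Koszul property. Section~\ref{sec.finite} deals with the essential coordinates, and Section~\ref{sec.disc} with the scope of the results.

\section{Background: multivectors and their gradients}\label{sec.back}

\subsection{Conventions}
The ground field $\kk$ has characteristic zero, $\dim V=n|m$, $0\le r\le n$, $0\le s\le m$ and $r+s>0$. Commutativity, symmetric and exterior powers, and Schur functors $S_\la$ are meant in the super sense. All supermatrices are even, all derivatives are left derivatives, and a tilde denotes parity. We write $P=(p_a{}^i)$ for a matrix of variables of size $n|m\times r|s$. A \emph{frame} is a matrix of this size with entries in $\kk$ and of rank $r|s$.

\subsection{Super exterior powers}
Put $\L_+=\L^{r|s}(V)$ and $\L_-=\L^{s|r}(\Pi V)$. Following~\cite[\S\S2.2, 4.5]{SV}, the elements of $\L_\e$, $\e=\pm1$, are the functions $F(P)$ such that $F(Pg)=F(P)(\Ber g)^\e$ for $g\in\GL(r|s)$ and
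\begin{equation}\label{eq.fund}
 \dder{F}{p_a{}^i}{p_b{}^j}+\e\,(-1)^{\itt\jt+\at(\itt+\jt)}\dder{F}{p_a{}^j}{p_b{}^i}=0\,.
\end{equation}
If $U$ is an $r|s\times n|m$ matrix of full rank, then $\Ber(UP)^\e\in\L_\e$ (loc.\ cit.). We call $F\in\L_+$ \emph{simple} if $F=t\Ber(UP)$ for an invertible even constant $t$.

For an even $F\in\L_\e$, define the $r|s\times n|m$ matrix $DF$ by
\begin{equation}\label{eq.grad}
 \delta F=\e\str(DF\cdot\delta P),\qquad\text{that is,}\qquad
 (DF)_i{}^a=\e\,(-1)^{\at}\der{F}{p_a{}^i}\,.
\end{equation}
Differentiating the covariance condition, and using $\delta\log\Ber g=\str(g^{-1}\delta g)$, we get
\begin{align}
 DF(P)\,P&=F(P)\cdot 1, \label{eq.euler}\\
 DF(P)&=F(P)\,(UP)^{-1}U\qquad\text{if }F=t\Ber(UP)^\e. \label{eq.dsimple}
\end{align}

The \emph{Khudaverdian relations} for $F\in\L_+$ are
\begin{equation}\label{eq.khud}
 \der{F}{p_a{}^i}\der{F}{p_b{}^j}-(-1)^{\itt\jt+\at(\itt+\jt)}\der{F}{p_a{}^j}\der{F}{p_b{}^i}-F\dder{F}{p_a{}^i}{p_b{}^j}=0\,.
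\end{equation}
For an invertible $F$, the left-hand side equals $F^3/2$ times that of~\eqref{eq.fund} for $1/F$ and $\e=-1$, see~\cite[\S4.5]{SV}. In that case~\eqref{eq.khud} says exactly that $1/F\in\L_-$.

\subsection{Rational functions and points}
To account for odd and nilpotent parameters, we consider points over an arbitrary local commutative $\kk$-superalgebra $A$, with maximal ideal $\mathfrak m$ and residue field $\kappa$. The ring $A(P)$ of rational functions is the localization of $A[P]$ at the prime ideal generated by $\mathfrak m$ and the odd entries of $P$.

Since $\kk$ is infinite, any finite set of denominators takes invertible values at some frame $P_0$. Hence denominators are not zero divisors, and a function regular at $P_0$ is determined by its Taylor series there. In particular, a function with zero derivatives is constant. Every invertible function is regular, with an invertible value, at some frame.

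An $A$-point of $P(\L_+)$ is an even multivector $F\in A(P)$ with non-zero image in $\kappa(P)$, taken up to an invertible constant. Such an $F$ may be nilpotent, because $\kappa(P)$ contains odd variables. Points of $P_{1,-1}(\L_+\oplus\L_-)$ are pairs of such multivectors modulo $(F_+,F_-)\sim(tF_+,t^{-1}F_-)$.

\section{Super Pl\"ucker relations. The image of the embedding}\label{sec.image}

\subsection{The relations}
By~\eqref{eq.dsimple}, the functions $F_\pm=t_\pm\Ber(UP)^{\pm1}$ satisfy~\eqref{eq.main} for any even constants $t_\pm$. Indeed, both sides equal $F_\e(P)F_{\e'}(P')(UP)^{-1}U$.

\begin{example}\label{ex.alg}
Let $s=0$ and $F=F_+$, so that $F$ is a multilinear function. Write $P[i\to q]$ for $P$ with the $i$th column replaced by an even covector $q$. The $i$th entry of $DF(P)q$ is $F(P[i\to q])$, and~\eqref{eq.main} becomes
\[
 \sum_{j=1}^r F(P[i\to p'^j])\,F(P'[j\to q])=F(P')\,F(P[i\to q]).
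\]
This says that $w\wedge F=0$ for every vector $w$ obtained by contracting $F$ with $r-1$ covectors. These are the relations of~\cite[\S3.1]{SV}, and for $m=0$ the classical ones.
\end{example}

\begin{theorem}[``simple multivectors'']\label{thm.image}
Let $F\in\L^{r|s}(V)$ be an even multivector over a local superalgebra $A$, non-zero modulo $\mathfrak m$. The following are equivalent:
\begin{enumerate}
\item[(a)] $F$ is simple;
\item[(b)] $DF(P)\,P'\,DF(P')=F(P')\,DF(P)$;
\item[(c)] $F$ is invertible in $A(P)$ and $1/F\in\L^{s|r}(\Pi V)$.
\end{enumerate}
The corresponding plane is unique. If $F$ is regular with an invertible value at a frame $P_0$, the plane is spanned by the rows of
\begin{equation}\label{eq.inverse}
 U=F(P_0)^{-1}DF(P_0).
\end{equation}
\end{theorem}

\begin{corollary}
The map $\pl\colon G_{r|s}(V)\to P(\L^{r|s}(V))$, $U\mapsto\Ber(UP)$, is an embedding. Its image is given by the quadrics \textup{(b)} and its inverse by~\eqref{eq.inverse}. The image of $\Pl$ is given by $F_+F_-=1$. \qed
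\end{corollary}

\subsection{Proof of Theorem~\ref{thm.image}}
We already know that (a) implies (b) and (c). Uniqueness of the plane follows by evaluating~\eqref{eq.dsimple} at a sufficiently general frame. Note that the matrix~\eqref{eq.inverse} satisfies $UP_0=1$ by~\eqref{eq.euler}, so it has full rank.

\emph{\textup{(c)} implies \textup{(a)}.} Define $U$ by~\eqref{eq.inverse} and put $G=F(P_0)\Ber(UP)$. Then $F$ and $G$ have the same value and first derivatives at $P_0$. Suppose $F\ne G$, and let $h$ be the lowest homogeneous term of the Taylor series of $F-G$. Its degree $k$ is at least $2$, and the lowest term of $1/F-1/G$ is $-h/F(P_0)^2$. Equations~\eqref{eq.fund} are homogeneous with constant coefficients, so $h$ satisfies them for both values of $\e$. Adding the two systems, we see that all second derivatives of $h$ vanish. Thus $k(k-1)h=0$, a contradiction.

\emph{\textup{(b)} implies \textup{(a)} when $A=\kappa$ is a field.} Clear the denominators in $DF(P)$ and expand its rows in monomials in $P$. The coefficients are homogeneous vectors in $\kappa^{n|m}$. Let their span have dimension $r'|s'$, and let the rows of a matrix $U$ be a homogeneous basis of it. Then $DF=HU$ for a matrix $H$ over $\kappa(P)$. Comparing the coefficients of monomials in $P$ in (b) gives $UP'DF(P')=F(P')U$. With $Y=UP$, this identity and~\eqref{eq.euler} yield
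\[
 YH=F\cdot 1_{r'|s'}\,,\qquad HY=F\cdot 1_{r|s}\,.
\]
Taking supertraces and using $F\neq0$, we obtain $r'-r=s'-s$.

Modulo the odd variables, $Y$ is block diagonal with two generic blocks. If $r'-r>0$, it therefore has a left inverse $Y^\circ$. Then $H=FY^\circ$ and $F\,(1-YY^\circ)=0$. For reasons of rank, $1-YY^\circ$ is non-zero modulo the odd variables, so one of its entries is invertible. This gives $F=0$, which is excluded. If $r'-r<0$, a right inverse leads in the same way to $F\,(1-Y^\circ Y)=0$ and $F=0$. Hence $Y$ is square and invertible, and $DF=FY^{-1}U$. By~\eqref{eq.dsimple}, $F/\Ber Y$ has zero derivatives, so it is a non-zero constant.

\emph{\textup{(b)} implies \textup{(a)} in general.} By the previous step the image of $F$ in $\kappa(P)$ is invertible, so $F$ is invertible. Define $U$ by~\eqref{eq.inverse}. Putting $P=P_0$ in (b) and renaming $P'$, we get $DF=F\,(UP)^{-1}U$. Again $F/\Ber(UP)$ is constant, and it equals $F(P_0)$. \qed

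\subsection{Comparison with earlier statements}
By Example~\ref{ex.alg}, Theorem~\ref{thm.image} confirms the expectation of~\cite[\S3.2]{SV} that non-degeneracy follows from the relations. The second function $F_-$ is needed in~\cite{SV} because the plane is recovered there from values only. Formula~\eqref{eq.inverse} uses first derivatives and does without it.

It is also stated in~\cite[\S4.5]{SV} that the Khudaverdian relations are weaker than the Pl\"ucker relations for $r\ge3$. By Theorem~\ref{thm.image}, the two systems have the same invertible solutions. For $r=3$ and $m=0$ they even have the same linear span, since both spans are $\GL(V)$-stable and the quadrics vanishing on $G_3(V)$ form the module $S_{(2,1^4)}V^*$, which is irreducible or zero. A difference does appear for nilpotent multivectors.

\begin{example}
Let $r|s=4|0$, let $a$ be an odd index, and put $F=p_a{}^1p_a{}^2p_a{}^3p_a{}^4$. Every term of~\eqref{eq.khud} has degree six in four odd variables, so~\eqref{eq.khud} holds. But $F$ is not simple. Thus invertibility must be assumed when one uses~\eqref{eq.khud}, whereas~\eqref{eq.main} implies it.
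\end{example}

\section{Super Pl\"ucker relations. The ideal}\label{sec.ideal}

\subsection{The coordinate ring}
Fix a frame $P_0$. We choose and order the basis of $V$ so that $P_0=\binom10$. The planes with $UP_0$ invertible form the affine chart $U=(1\;\,Z)$. We write $\kk[Z]=\Sym(E\otimes Q)$, where $\dim E=r|s$ and $\dim Q=n-r|m-s$.

A \emph{formal multivector} of weight $\e$ is a power series in $P-P_0$ satisfying~\eqref{eq.fund} and the covariance condition for $g$ in the formal neighborhood of $1$. Let $\cF_\e$ be the space of linear functions on formal multivectors spanned by the Taylor coefficients. These are our Pl\"ucker coordinates. The substitution
\[
 F_\pm=t_\pm\Ber(UP)^{\pm1},\qquad U=(1\;\,Z),
\]
defines a homomorphism
\[
 \pi\colon S=\Sym(\cF_+\oplus\cF_-)\to\kk[Z,t_+,t_-].
\]
Denote its image by $R=\bigoplus R_{d,e}$, where $d$ and $e$ are the degrees in $t_+$ and $t_-$. The coordinate ring of $\pl$ is $R^+=\bigoplus_d R_{d,0}$, and that of $\Pl$ is obtained by setting $t_-=t_+^{-1}$.

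\begin{example}
If $s=0$, then $\cF_+=\L^r(V)^*$, and $R^+$ is the usual homogeneous coordinate ring of $G_r(V)\subset P(\L^r(V))$. If moreover $m=0$, Lemma~\ref{lm.model} below shows that $R$ is generated by $t_+$ times the minors of $Z$ and $t_-$ times its permanents. Here all sizes occur, including zero, and rows and columns may be repeated.
\end{example}

\begin{theorem}[``the ideal of super Pl\"ucker relations'']\label{thm.ideal}
The kernel of $\pi$ is generated by the Taylor coefficients of the four relations~\eqref{eq.main}, and
\begin{equation}\label{eq.hook}
 R_{d,e}\cong\bigoplus_{\la\,:\;\la_{e+1}\le d}S_\la E\otimes S_\la Q\,.
\end{equation}
The ideal of relations for $t_-=t_+^{-1}$ has the one further generator $F_+(P_0)F_-(P_0)-1$.
\end{theorem}

\subsection{An auxiliary Lie superalgebra}
Let $I$ be a finite set whose elements have parities, with $e$ even and $d$ odd elements. Let $C$ be the superspace with basis $I$, let $\g=\mathfrak{gl}(C)$, and let $\ft\subset\g$ be the diagonal subalgebra. For $c\in I$ put $\e_c=-(-1)^{\ct}$. Odd elements will correspond to $F_+$ and even ones to $F_-$. Introduce matrices of variables $x=(x_i{}^c)$ and $y=(y_c{}^a)$ such that $xy$ has the format of $Z$, and put
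\[
 M_I=\kk[x,y]=\Sym(E\otimes C\,\oplus\,C^*\otimes Q)=\bigotimes_{c\in I}M_{\{c\}}\,.
\]
The algebra $\g$ acts by $\delta x=x\tau$, $\delta y=-\tau y$. Let $M_I^0$ be the zero weight space for $\ft$.

We use the following standard facts~\cite{BR,Ser}. The module $S_\la C$ is non-zero exactly when $\la_{e+1}\le d$. The non-zero ones are absolutely irreducible and pairwise non-isomorphic. The Cauchy formula gives
\begin{equation}\label{eq.cauchy}
 M_I=\bigoplus_{\la,\mu}S_\la E\otimes S_\mu Q\otimes S_\la C\otimes S_\mu C^*.
\end{equation}
Finally, there is the first fundamental theorem: if $\xi$ and $\eta$ are matrices of variables transforming by $\xi\mapsto g\xi$, $\eta\mapsto\eta g^{-1}$, then the $\g$-invariants in $\kk[\xi,\eta]$ are generated by the entries of $\eta\xi$.

Define an even linear map $\Phi\colon M_I\to\kk[Z]$ by the generating function
\begin{equation}\label{eq.wick}
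 \Phi\bigl(\exp(\str\xi x+\str y\eta)\bigr)=\exp(-\str\xi Z\eta).
\end{equation}
Equivalently, $\Phi$ is given by Wick's rule: it sends a monomial to the signed sum over all pairings of its factors, and the only non-zero contractions are $x_i{}^cy_c{}^a\mapsto\e_cZ_i{}^a$ (no summation). It is multiplicative with respect to $M_{I\sqcup I'}=M_I\otimes M_{I'}$.

\begin{lemma}\label{lm.ker}
The kernel of $\Phi$ is $\g M_I$.
\end{lemma}
\begin{proof}
Evaluation on $\exp(\str\xi x+\str y\eta)$ identifies the graded dual of $M_I$ with $\kk[\xi,\eta]$, equivariantly. Consider the functionals given by the coefficients of $\Phi$ at the monomials in $Z$. By~\eqref{eq.wick} they correspond, up to non-zero factors, to the monomials in the entries of $\eta\xi$. So they span all invariant functionals. The graded pieces of $M_I$ are finite-dimensional, hence the common kernel is $\g M_I$.
\end{proof}

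For a formal multivector $F$, let $f(W)=F\binom1W$ be its restriction to the slice $P=\binom1W$.

\begin{lemma}\label{lm.model}
Let $I=\{c\}$ and $\e=\e_c$. There is an isomorphism $\cF_\e\cong M_I^0$ under which the universal formal multivector restricts to $f(W)=\exp\str(xyW)$ and $\pi$ becomes $t_\e\Phi$.
\end{lemma}
\begin{proof}
The Taylor coefficients of an arbitrary series in $W$ span a polynomial ring $\kk[K]$, the universal series being $\exp\str(KW)$. Imposing equations~\eqref{eq.fund} in the variables $W$ amounts to dividing by the ideal generated by
\[
 K_i{}^aK_j{}^b+\e\,(-1)^{\itt\jt+\at(\itt+\jt)}K_j{}^aK_i{}^b .
\]
These elements vanish for $K=xy$, because $x_iy^ax_j=(-1)^{\ct+\itt\jt+\at(\itt+\jt)}x_jy^ax_i$. Modulo them, the lower and the upper indices in $K_{i_1}{}^{a_1}\cdots K_{i_k}{}^{a_k}$ can be permuted independently, with the same signs as in $x_{i_1}y^{a_1}\cdots x_{i_k}y^{a_k}$. Hence $K\mapsto xy$ identifies the quotient with $M^0_I$.

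By covariance, $F\binom{P_1}{P_2}=f(P_2P_1^{-1})(\Ber P_1)^\e$. So the coefficients of $f$ span $\cF_\e$, and we get a surjection $M_I^0\to\cF_\e$. We claim that its composition with $\pi$ is $t_\e\Phi$, that is,
\begin{equation}\label{eq.macmahon}
 \Phi\bigl(\exp\str(xyW)\bigr)=\Ber(1+ZW)^\e.
\end{equation}
This is a form of MacMahon's master theorem. The pairings in $(\str xyW)^k$ correspond to the permutations of the $k$ factors, and their contributions are multiplicative over cycles. Since $\str(xyW)=-\e\,yWx$, we have $(\str xyW)^l=(-\e)^{l-1}\str\bigl((xyW)^l\bigr)$. The cyclic pairing replaces each $xy$ on the right by $\e Z$. So a cycle of length $l$ contributes $\e(-1)^{l-1}\str\bigl((ZW)^l\bigr)$. By the exponential formula, the left-hand side of~\eqref{eq.macmahon} is
\[
 \exp\Bigl(\e\sum_{l\ge1}\frac{(-1)^{l-1}}{l}\str\bigl((ZW)^l\bigr)\Bigr)=\Ber(1+ZW)^\e .
\]
By Lemma~\ref{lm.ker}, $\Phi$ is injective on $M^0_I$, since here $\g=\ft$. Therefore our surjection is an isomorphism.
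\end{proof}

\subsection{Proof of Theorem~\ref{thm.ideal}}
Let $\Gamma$ be the group of permutations of $I$ that preserve parity. By Lemma~\ref{lm.model}, the component $S_{d,e}$ is the space of coinvariants $(M_I^0)_\Gamma$, and $\pi=t_+^dt_-^e\Phi$ on it. By Lemma~\ref{lm.ker},
\begin{equation}\label{eq.coinv}
 R_{d,e}\cong M_I/\g M_I\,.
\end{equation}
Together with~\eqref{eq.cauchy}, this gives~\eqref{eq.hook}.

The kernel of $\Phi$ on $M_I^0$ is the sum of the spaces $XM_I\cap M_I^0$ over the root vectors $X$ of $\g$. If $X$ involves the indices $c\neq c'$, this space is
\[
 \bigl(XM_{\{c,c'\}}\cap M^0_{\{c,c'\}}\bigr)\otimes M^0_{I\setminus\{c,c'\}}\,.
\]
So it suffices to show that the first factor is spanned by coefficients of~\eqref{eq.main}, with $\e=\e_c$ and $\e'=\e_{c'}$.

Write $x,y$ for the column and the row with index $c$, and $x',y'$ for those with index $c'$. Put $f=\exp\str(xyW)$ and $f'=\exp\str(x'y'W')$. Define $Df$ as in~\eqref{eq.grad}, so that $Df=\e\,xy\,f$. On the slice we have $DF=(f-Df\,W,\;Df)$, by~\eqref{eq.euler}. The second block of~\eqref{eq.main} therefore says that
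\begin{align*}
 \Omega&:=f'\,Df-f\,Df'+Df\,(W-W')\,Df'\\
 &\phantom{:}=\bigl(\e\,xy-\e'x'y'+\e\e'\,xy(W-W')x'y'\bigr)ff'
\end{align*}
vanishes.

Let $\sigma,\tau$ be parameters of parity $\ct+\ct'$, so that $\tau\sigma=\e\e'\sigma\tau$. After ordering $c,c'$ suitably, $X$ acts, up to a scalar and the factor $\tau$, by the even derivation $\delta$ with
\[
 \delta x=x'\tau,\qquad \delta y'=-\tau y,\qquad \delta x'=0,\qquad \delta y=0 .
\]
We compute
\begin{align*}
 \delta(x\sigma y')&=\sigma\tau\,(\e\e'\,x'y'-xy),\\
 \delta\log(ff')&=\str\bigl(x'\tau y(W-W')\bigr)=-\e'\,\tau\,y(W-W')x'.
\end{align*}
The last expression is an even scalar, so it may be inserted between $x\sigma$ and $y'$. This gives
\[
 \delta\bigl(x\sigma y'\,ff'\bigr)=-\e\,\sigma\tau\,\Omega\,.
\]
The Taylor coefficients of the series $x_iy'^a ff'$ are, up to non-zero factors, all the monomials with $\deg_x-\deg_y=1=\deg_{y'}-\deg_{x'}$. They span the weight space opposite to the weight of $X$. Hence the coefficients of $\Omega$ span $XM_{\{c,c'\}}\cap M^0_{\{c,c'\}}$, as required.

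For the last assertion, note that the kernel of the specialization $t_-=t_+^{-1}$ on $R$ is graded by $d-e$. An element with a given value of $d-e$ is congruent modulo $t_+t_--1$ to an element of a single $R_{d,e}$, and on $R_{d,e}$ the specialization is injective. \qed

\section{The Koszul property}\label{sec.koszul}

We give $R_{d,e}$ the degree $N=d+e$. A connected graded algebra is \emph{Koszul} if $\Tor_i(\kk,\kk)$ is concentrated in degree $i$ for every $i$. The algebra $R$ usually has infinitely many generators, but its components become finite-dimensional once the degree in $Z$ is also fixed.

\begin{theorem}[``Koszul property'']\label{thm.koszul}
For all $r|s$ and $n|m$, the algebras $R$, $R^+$ and $R/(t_+t_-)$ are Koszul.
\end{theorem}

We replace the coinvariants in~\eqref{eq.coinv} by a chain complex. These complexes form a free commutative algebra whose generators are easy to locate. Its homology is larger than $R$, but the excess is a polynomial ring and can be removed.

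\subsection{A free algebra of graphs}
Write $\g=\g_0\oplus\g_1$ for the parity decomposition. For $\mathfrak h=\ft$ or $\g_0$, let
\[
 C_\bullet(\g,\mathfrak h;M)=\bigl(\L^\bullet(\g/\mathfrak h)\otimes M\bigr)_{\mathfrak h}
\]
be the relative Chevalley--Eilenberg chain complex. Put
\[
 \cK=\bigoplus_{d,e}\cK_{d,e}\,,\qquad \cK_{d,e}=C_\bullet(\g,\ft;M_I)_\Gamma\,.
\]
The block diagonal inclusions for disjoint unions $I\sqcup I'$ make $\cK$ a differential graded algebra. It is commutative, with the sign $(-1)^{hh'+pp'}$ for elements of homological degrees $h,h'$ and parities $p,p'$. By~\eqref{eq.coinv} and the multiplicativity of $\Phi$, we have $H_0(\cK)=R$ as algebras.

\begin{lemma}\label{lm.free}
As a graded commutative algebra, $\cK$ is free. Its generators of degree $N$ have homological degree at least $N-1$.
\end{lemma}
\begin{proof}
A basis of $C_h(\g,\ft;M_I)$ consists of the zero weight monomials in $x$, $y$ and $h$ root vectors. Attach to such a monomial the graph on $I$ with an edge $cc'$ for each root vector with indices $c,c'$. The monomial is, uniquely up to sign and order, a product of monomials supported on the connected components. Each of these has weight zero. Thus $C_\bullet(\g,\ft;M_I)$ is the direct sum, over the set partitions of $I$, of the tensor products of the connected parts for the blocks. Passing to coinvariants of permutations gives $\cK=\Sym\cX$, where $\cX$ is spanned by the classes of the connected monomials. A connected graph on $N$ vertices has at least $N-1$ edges.
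\end{proof}

\subsection{Computation of homology}

\begin{lemma}\label{lm.qis}
The projection $\cK_{d,e}\to C_\bullet(\g,\g_0;M_I)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
The group $\Gamma$ is the Weyl group of $\GL_e\times\GL_d$ and acts through permutation matrices. So it acts trivially on $\g_0$-coinvariants, and the projection is defined. Filter both complexes by the number $p$ of odd root vectors. On the associated graded complexes we get the maps
\[
 C_\bullet(\g_0,\ft;T_p)_\Gamma\to (T_p)_{\g_0}\,,\qquad T_p=\L^p(\g_1)\otimes M_I .
\]
The module $T_p$ is a direct sum of irreducible rational representations. The non-trivial ones have no relative homology, by the usual Casimir argument. Each trivial one contributes $H_\bullet(\g_0,\ft;\kk)_\Gamma$. This space is dual to the Weyl group invariants in the cohomology of the flag manifold, so it is $\kk$ in degree zero~\cite{Borel}.
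\end{proof}

We write $\ell(\nu)$ for the number of parts of a partition $\nu$.

\begin{lemma}\label{lm.bound}
The space $H_h(\g,\g_0;S_\la C\otimes S_\mu C^*)$ vanishes for $\la\ne\mu$. For $\la=\mu$, its dimension is at most the number of partitions $\nu$ such that
\[
 2|\nu|=h,\qquad l:=\ell(\nu)\le\min(d,e),\qquad \la_{e-l+1}\le d-l .
\]
\end{lemma}
\begin{proof}
Let $C^{\rm ev}$ and $C^{\rm od}$ be the even and odd parts of $C$. Then $\g_1=\fn_-\oplus\fn_+$, where $\fn_-=\Hom(C^{\rm ev},C^{\rm od})$ and $\fn_+=\Hom(C^{\rm od},C^{\rm ev})$. We first recall the $\fn_-$-homology of $S_\la C$, cf.~\cite{CZ,CKL}.

For a set $J=\{j_1<\dots<j_e\}$ of positive integers, with complement $\{k_1<k_2<\cdots\}$, put
\[
 \alpha_q=\la_{j_q}-j_q+q\quad(1\le q\le e),\qquad \beta_q=\la_{k_q}-k_q+e+q\quad(q\ge1).
\]
The numbers $j_q-q$ are the parts of a partition $\nu$. This is a bijection between the sets $J$ and the partitions with at most $e$ parts. For an even space $B$ of large dimension, Kostant's theorem~\cite{Kos} says that
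\begin{equation}\label{eq.kostant}
 H_i\bigl(\Hom(C^{\rm ev},B),\,S_\la(C^{\rm ev}\oplus B)\bigr)=\bigoplus_{J\,:\;|\nu|=i}S_\alpha C^{\rm ev}\otimes S_\beta B .
\end{equation}
Here $S_\alpha C^{\rm ev}$ is the rational representation with highest weight $\alpha$. The complex computing the left-hand side is a complex of polynomial functors of $B$ with values in $\GL_e$-modules. In characteristic zero it is a direct sum of Schur functors of $B$ tensored with complexes independent of $B$. Hence~\eqref{eq.kostant} holds for every superspace $B$, and we take $B=C^{\rm od}$.

The summand for $J$ is then an irreducible $\g_0$-module if $\beta_1\le d$, and zero otherwise. If $l=\ell(\nu)$, then $k_1=e-l+1$ and $\beta_1=\la_{e-l+1}+l$. So the summand is non-zero exactly when $\la_{e-l+1}\le d-l$. Moreover, the sets $\{\alpha_q-q\}$ and $\{\beta_q-e-q\}$ partition $\{\la_j-j\}$ according to $J$. Hence a non-zero summand determines both $\la$ and $J$. The homology $H_j(\fn_+,S_\mu C^*)$ is given by the same formula with $\mu$ and $C^*$ in place of $\la$ and $C$.

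The complex of the lemma is
\[
 \bigl((\L^\bullet\fn_-\otimes S_\la C)\otimes(\L^\bullet\fn_+\otimes S_\mu C^*)\bigr)_{\g_0}.
\]
Since $[\g_1,\g_1]\subset\g_0$, its differential has only four terms, given by the actions of $\fn_\pm$ on $S_\la C$ and on $S_\mu C^*$. Filter it by the degree in $C^{\rm od}$ of the first tensor factor. The actions of $\fn_-$ on $S_\la C$ and of $\fn_+$ on $S_\mu C^*$ preserve this degree, and the other two lower it by one. The homology of the associated graded complex in degree $h$ is therefore
\[
 \bigoplus_{i+j=h}\bigl(H_i(\fn_-,S_\la C)\otimes H_j(\fn_+,S_\mu C^*)\bigr)_{\g_0}.
\]
By Schur's lemma, only pairs of summands with $\la=\mu$ and the same $J$ contribute, and each contributes one dimension.
\end{proof}

In bidegree $(1,1)$ we have $\g=\mathfrak{gl}(1|1)$, with two odd root vectors $X_\pm$. The elements
\[
 \gamma_j=X_+^jX_-^j\otimes1\in\cK_{1,1}\,,\qquad j\ge0,
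\]
have homological degree $2j$. They are cycles, because $[X_+,X_-]\in\ft$ and $\g$ kills $1$. The class of $\gamma_0$ is $t_+t_-$.

\begin{lemma}\label{lm.homology}
The algebra $H_\bullet(\cK)$ is the polynomial ring $R[\gamma_1,\gamma_2,\dots]$.
\end{lemma}
\begin{proof}
We first show that the natural map $R[\gamma_1,\gamma_2,\dots]\to H_\bullet(\cK)$ is injective. Regard $\g_1$ as the ordinary vector space of pairs of matrices $(\phi,\psi)$ of sizes $e\times d$ and $d\times e$. Then $\L^\bullet(\g_1)$ is the algebra of differential operators with constant coefficients on this space. With new even variables $z_1,z_2,\dots$, put
\[
 \chi(\omega)=\omega\Bigl(\exp\sum_{j\ge1}z_j\tr\bigl((\phi\psi)^j\bigr)\Bigr)\Big|_{\phi=\psi=0}\in\kk[z_1,z_2,\dots].
\]
The map $\chi$ is $\g_0$-invariant, vanishes in odd degrees, and is multiplicative for block sums. Define $\Psi\colon\cK\to\kk[Z,t_+,t_-][z_1,z_2,\dots]$ as the projection of Lemma~\ref{lm.qis} followed by
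\[
 \omega\otimes v\mapsto t_+^dt_-^e\,\chi(\omega)\,\Phi(v).
\]
It is an algebra homomorphism. It kills boundaries, since in $C_\bullet(\g,\g_0;M_I)$ these are sums of terms $\omega\otimes Xv$ with $X\in\g_1$, and $\Phi(Xv)=0$. On $H_0(\cK)=R$ it is the inclusion, and
\[
 \Psi(\gamma_j)=(j!)^2\,t_+t_-\,\bigl(z_j+\text{a polynomial in }z_1,\dots,z_{j-1}\bigr),\qquad j\ge1 .
\]
These elements are algebraically independent over $\kk[Z,t_+,t_-]$. Injectivity follows.

Now fix $(d,e)$ and the homological degree $h$. The corresponding part of $R[\gamma_1,\gamma_2,\dots]$ is
\[
 \bigoplus_{2|\nu|=h}\gamma_{\nu_1}\cdots\gamma_{\nu_l}\,R_{d-l,\,e-l}\,,\qquad l=\ell(\nu).
\]
By~\eqref{eq.hook}, it contains one copy of $S_\la E\otimes S_\la Q$ for each $\nu$ counted in Lemma~\ref{lm.bound}. By~\eqref{eq.cauchy} and Lemmas~\ref{lm.qis} and~\ref{lm.bound}, $H_h(\cK_{d,e})$ is a sum of the same spaces with at most these multiplicities. Our map preserves the degree $|\la|$ in the variables $x$, and for fixed $|\la|$ the dimensions are finite. Hence it is bijective.
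\end{proof}

\subsection{Proof of Theorem~\ref{thm.koszul}}
Adjoin to $\cK$ free generators $\zeta_j$, $j\ge1$, of bidegree $(1,1)$, even parity and homological degree $2j+1$, with $\partial\zeta_j=\gamma_j$. Call the result $\cK'$. By Lemma~\ref{lm.homology}, the $\gamma_j$ form a regular sequence in $H_\bullet(\cK)$ with quotient $R$. Adjoining the $\zeta_j$ one at a time, we see that $\cK'\to H_0(\cK')=R$ is a quasi-isomorphism of algebras. Therefore $\Tor^R(\kk,\kk)$ is the homology of the reduced bar complex of $\cK'$.

As a graded algebra, $\cK'=\Sym\cX'$, and the generators of degree $N$ still have homological degree at least $N-1$. Consider the spectral sequence that takes the bar differential first. It converges, because the length of a bar word is bounded by its degree. Its first page is
\[
 \Tor_q^{\Sym\cX'}(\kk,\kk)=\L^q\cX'
\]
(graded exterior powers). A product of $q$ generators of degrees $N_1,\dots,N_q$ has total homological degree at least $q+\sum(N_k-1)=\sum N_k$. Hence $\Tor_i^R(\kk,\kk)$ vanishes in degrees $N>i$. It vanishes in degrees $N<i$ for every connected graded algebra. So $R$ is Koszul.

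The bar complex of $R^+$ is the direct summand $e=0$ of that of $R$, so $R^+$ is Koszul too. Finally, $t_+t_-$ is not a zero divisor in $R$. Adjoining also $\zeta_0$, of degree $2$ and homological degree $1$, with $\partial\zeta_0=\gamma_0$, gives a model of $R/(t_+t_-)$ to which the same argument applies. \qed

\section{Relations for essential super Pl\"ucker coordinates}\label{sec.finite}

\subsection{First derivatives at several frames}
So far we have used all derivatives at one frame. We now use values and first derivatives at a set $\Sigma$ of frames.

Call a frame $P'$ a \emph{neighbor} of $P$ if $P'=\bar Pg$, where $g\in\GL_r(\kk)\times\GL_s(\kk)$ and $\bar P$ differs from $P$ in at most one column, say the $i$th. For $F_\pm=\Ber(UP)^{\pm1}$ we then have
\begin{equation}\label{eq.neighbor}
 F_\e(P')=(\Ber g)^\e\,\bigl(DF_\e(P)\bar P\bigr)_i{}^i,\qquad \e=(-1)^{\itt}
\end{equation}
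(no summation). Indeed, $(UP)^{-1}U\bar P$ differs from the identity only in the $i$th column, so its Berezinian is its $(i,i)$ entry raised to the power $(-1)^{\itt}$.

Let $\cO_\Sigma$ be the polynomial ring in the entries of $U$, localized so that $UP$ is invertible for all $P\in\Sigma$. The main example is the finite set of \emph{coordinate frames}, whose columns are basis covectors. It is connected under the neighbor relation, and for it $\cO_\Sigma^{\SL(r|s)}$ is the ring studied in~\cite{RFL}.

\begin{theorem}[``second fundamental theorem for $\SL(r|s)$'']\label{thm.finite}
Let $\Sigma$ be a non-empty set of frames connected under the neighbor relation. Then $\cO_\Sigma^{\SL(r|s)}$ is generated by the elements $F_\pm(P)$ and the entries of $DF_\pm(P)$, $P\in\Sigma$. The ideal of relations is generated by the linear relations~\eqref{eq.euler} and~\eqref{eq.neighbor}, and the quadratic relations~\eqref{eq.main} and $F_+(P)F_-(P)=1$, where $P,P'\in\Sigma$.
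\end{theorem}
\begin{proof}
We may assume that $P_0=\binom10\in\Sigma$. Let $\cO_0$ be the localization of $\kk[Z]$ that makes all $(1\;\,Z)P$, $P\in\Sigma$, invertible. The factorization $U=g\,(1\;\,Z)$ gives $\cO_\Sigma=\kk[\GL(r|s)]\otimes\cO_0$. Hence $\cO_\Sigma^{\SL(r|s)}=\cO_0[t^{\pm1}]$, where $t=\Ber g$.

Let $\mathcal B$ be the abstract algebra with the stated generators and relations. It maps to $\cO_0[t^{\pm1}]$. Over $\mathcal B$, put $U_P=F_-(P)\,DF_+(P)$. Relations~\eqref{eq.euler} and~\eqref{eq.main} with $P=P'$ give $DF_-(P)=F_-(P)U_P$. In general they give
\begin{equation}\label{eq.cocycle}
 U_PP=1,\qquad (U_PP')\,U_{P'}=U_P\,.
\end{equation}
Multiplying the second identity by $P$, and then exchanging $P$ and $P'$, we see that $U_PP'$ is invertible. Write $U_0=U_{P_0}=(1\;\,Z)$ and $t=F_+(P_0)$. This defines a homomorphism $\cO_0[t^{\pm1}]\to\mathcal B$, and $U_P=(U_0P)^{-1}U_0$ for all $P\in\Sigma$.

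For neighbors $P,P'$, relation~\eqref{eq.neighbor} reads
\[
 F_+(P')=F_+(P)\Ber(U_PP')=F_+(P)\,\frac{\Ber(U_0P')}{\Ber(U_0P)}\,.
\]
By connectedness, $F_+(P)=t\Ber(U_0P)$ for all $P\in\Sigma$. Thus $\cO_0[t^{\pm1}]\to\mathcal B$ is surjective. Its composition with $\mathcal B\to\cO_0[t^{\pm1}]$ is the identity, so both maps are isomorphisms.
\end{proof}

Identities of the type~\eqref{eq.cocycle} are familiar from the quasi-Pl\"ucker coordinates of Gelfand and Retakh~\cite{GR}.

\subsection{Elimination of the extra variables}
Let $\aund$ be a list of $r$ distinct even and $s$ distinct odd indices, and let $\aund(i\to c)$ be the list with $c$ put in position $i$. The essential coordinates of~\cite[\S4.3]{SV} are the minors $u^\aund=\Ber U^\aund$ and $u^{*\aund}=\Ber^*U^\aund$ and the minors with one column of the wrong parity. Here $\Ber^*$ is the Berezinian of the parity-reversed matrix. We keep the antisymmetry and vanishing conventions adopted there, and put
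\[
 v^{\aund}_{i,c}=\begin{cases}u^{\aund(i\to c)}&\text{if $i$ is an even position},\\ u^{*\aund(i\to c)}&\text{if $i$ is an odd position}.\end{cases}
\]
Every essential coordinate is, up to sign, of this form. By the super Cramer rule (loc.\ cit.), the $v^\aund_{i,c}$ are the entries of the even rows of $DF_+$ and of the odd rows of $DF_-$ at the coordinate frame $\aund$.

\begin{corollary}\label{cor.ess}
The ideal of relations between the essential coordinates is generated by $u^\aund u^{*\aund}=1$ and the cubic relations
\begin{equation}\label{eq.cubic}
 v^\aund_{i,c}=u^{*\bund}\sum_{j\ \mathrm{even}}v^\aund_{i,b_j}v^\bund_{j,c}+u^{\bund}\sum_{j\ \mathrm{odd}}v^\aund_{i,b_j}v^\bund_{j,c}\,.
\end{equation}
The rational relations of~\cite[\S4.4]{SV} also present this algebra, once the determinants of the diagonal blocks of the matrices $(v^\aund_{i,b_j})$ are inverted.
\end{corollary}
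\begin{proof}
For the coordinate frame $P$ given by $\aund$, define $U_P$ to have the entries $u^{*\aund}v^\aund_{i,c}$ in the even rows and $u^{\aund}v^\aund_{i,c}$ in the odd rows. Given $u^\aund u^{*\aund}=1$, the identities $U_PP=1$ and~\eqref{eq.neighbor} follow from the conventions on indices, while~\eqref{eq.cubic} is the second identity in~\eqref{eq.cocycle}. So the proof of Theorem~\ref{thm.finite} applies.

For one fixed $\aund$, the rational relations say that $u^{*\aund}=t^{-1}$, where $t=u^\aund$, and that each essential coordinate is $t^{\pm1}$ times the corresponding minor of $U_0=(1\;\,Z)$. The inverted determinants are then images of units of $\cO_0[t^{\pm1}]$. So the algebra defined by these relations is again a quotient of $\cO_0[t^{\pm1}]$, and we conclude as before.
\end{proof}

\begin{example}[degree three is necessary]
Take $1|1$-planes in $2|2$-space. In the chart of~\cite[\S4.2]{SV}, with even coordinates $x,y$ and odd coordinates $\xi,\eta$, we have
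\[
 \rho:=\frac{u^{1|\hat1}u^{2|\hat2}}{u^{1|\hat2}u^{2|\hat1}}=1-\frac{\xi\eta}{xy}\,.
\]
The odd coordinates $u^{\hat1|\hat2},u^{\hat2|\hat1}$ are multiples of $\xi$, and $u^{*1|2},u^{*2|1}$ are multiples of $\eta$.

Split an even relation of degree at most two according to the weights for rescaling the four columns. Laurent monomials in the $u^{a|\hat\mu}$ of equal weight differ by a power of $\rho$. At most two of a given weight have degree at most two, and they are linearly independent. A non-zero product of two odd coordinates has the weight of some $u^{a|\hat\mu}u^{*b|\hat\nu}$ with $a\ne b$ and $\mu\ne\nu$. That is the only monomial of this weight and of degree at most two in the even coordinates, and it is not nilpotent.

Hence, modulo the odd coordinates, the relations of degree at most two reduce to $u^{a|\hat\mu}u^{*a|\hat\mu}=1$. They do not force $\rho=1$ modulo the odd coordinates, so they do not generate the ideal.
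\end{example}

\section{Discussion}\label{sec.disc}

The last example explains why quadratic relations were missing in the general case. The essential coordinates contain only the even rows of $DF_+$ and the odd rows of $DF_-$. Once the other rows are included, the relations take the classical form of Example~\ref{ex.alg} for all $r|s$.

Theorem~\ref{thm.image} is independent of any choices, whereas the ring $R$ is attached to a frame $P_0$. All frames are equivalent under $\GL(V)$, so $R$ is well defined up to isomorphism, and the corresponding charts cover $G_{r|s}(V)$. A choice of this kind is needed for $0<s<m$, because then every frame is a pole of $\Ber(UP)$ for some plane.

Lemma~\ref{lm.model} also describes the formal multivectors explicitly:
\[
 \cF_+\cong\bigoplus_{k\ge0}\L^kE\otimes\L^kQ,\qquad \cF_-\cong\bigoplus_{k\ge0}S^kE\otimes S^kQ .
\]
It shows that no non-zero linear coordinate vanishes on the family of simple multivectors. This answers the formal version of the question in~\cite[\S2.2]{SV} whether simple multivectors span $\L^{r|s}(V)$.

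Our proof of the Koszul property uses characteristic zero and does not produce a Gr\"obner basis. We do not know whether $R$ has a quadratic one.

\end{document}
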